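\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Trace forms over an arbitrary field]
{Trace forms of Galois extensions over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

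\begin{abstract}
Let $L/K$ be a Galois extension with group $G$, in characteristic
different from $2$, with no assumption on roots of unity. We show that
the sum of two copies of its trace form is an odd multiple of a Pfister
form, and that one copy suffices if $G$ contains a dihedral group of
order $8$. We then describe the trace forms of all $G$-Galois algebras.
The description depends only on the order and the $2$-rank of $G$. It
holds up to an explicit multiple for every $G$ and $K$, and it is exact
when $G$ is large compared with $K$ in any of three senses.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $\neq 2$, let $G$ be a finite
group and let $L$ be a $G$-Galois $K$-algebra. Its trace form is
$q_{L/K}(x)=\tr_{L/K}(x^2)$. This paper is about the problem of
describing, for given $G$ and $K$, the quadratic forms that arise in
this way. We write
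\[ |G|=2^n m \quad\text{with $m$ odd,} \]
and let $S$ be a Sylow $2$-subgroup of $G$. Extending work of Kang and
Reichstein~\cite{kr}, Min\'a\v{c} and Reichstein~\cite{mr} proved the
following.

\begin{thm}\label{thm.mr}
Assume that $\sqrt{-1}\in K$. Then $q_{L/K}$ is Witt equivalent to a
scaled $k$-fold Pfister form, where $k$ is the Frattini rank of $S$.
It is hyperbolic unless $S$ is an Iwasawa group.
\end{thm}

The Frattini rank is the minimal number of generators. An Iwasawa group
is generated by an abelian normal subgroup and an element acting on it
by $a\mapsto a^{1+2^s}$, with $s\ge2$. As observed in~\cite{mr},
Theorem~\ref{thm.mr} fails over $\bbQ$, already for $G=\bbZ/4$. Our
first main result shows that Pfister forms nevertheless control the
trace form over every field.

We write $k\times q$ for the orthogonal sum of $k$ copies of $q$, and
$I^jK$ for the powers of the fundamental ideal of the Witt ring $W(K)$.
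We put $\pf{a_1,\dots,a_j}=\bigotimes_i\qf{1,-a_i}$. Let $d$ be the
\emph{$2$-rank} of $G$, that is, the largest rank of an elementary
abelian subgroup of $S$. Let $r$ be the largest Frattini rank of a
subgroup of $S$. Thus $d\le r\le n$. The dihedral group of order $8$ is
denoted by $D_8$.

\begin{thm}\label{thm1}
Let $L$ be a $G$-Galois algebra over any field $K$ of characteristic
$\ne2$.

\smallskip
(a) There are $a_1,\dots,a_n\in K^*$ such that
$2\times q_{L/K}\cong 2m\times\pf{a_1,\dots,a_n}$.

\smallskip
(b) If $G$ contains $D_8$, there are $a_1,\dots,a_n\in K^*$ such that
\[ q_{L/K}\cong m\times\pf{a_1,\dots,a_n}. \]

(c) In all cases $q_{L/K}\in I^rK$.
\end{thm}

Parts (a) and (b) assert isometries, not just Witt equivalences. When
$G$ is a $2$-group, the $a_i$ in (a) can be written down explicitly; see
Corollary~\ref{cor.slots}. Some hypothesis is needed in (b), since the
trace form of a cyclic quartic field extension has non-trivial
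discriminant.

Without roots of unity, the trace form had been computed for particular
Sylow subgroups, among them elementary abelian groups and groups of
small order~\cite{bs,dek}. For larger classes of groups, the first two
Hasse--Witt invariants and the case of global fields are treated
in~\cite{cp,ccmt}. Doubles of trace forms are studied equivariantly
in~\cite{bmp}, over fields of virtual cohomological dimension $\le2$.

We now turn to the problem stated at the outset. There is an obvious
supply of $G$-Galois algebras, namely those induced from a subgroup
$(\bbZ/2)^d$ of $G$. Their trace forms are exactly the forms
\begin{equation}\label{e.standard}
 \frac{|G|}{2^d}\times\qf{2^d}\otimes\pf{b_1,\dots,b_d},
 \qquad b_1,\dots,b_d\in K^*.
\end{equation}
We call these forms \emph{standard}. Our second main result says that
there are essentially no others.

\begin{thm}\label{thm2}
Put $N=2^{1+n(n-1)/2}$.

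\smallskip
(a) For every $G$-Galois $K$-algebra $L$ there is a standard form $q_0$
such that $N\times q_{L/K}\cong N\times q_0$.

\smallskip
(b) The trace forms of $G$-Galois $K$-algebras are precisely the standard
forms in each of the following cases:
\begin{itemize}
\item[(i)] $I^rK$ is torsion-free;
\item[(ii)] $G$ contains $D_8$ and $I^nK$ is torsion-free;
\item[(iii)] $G$ contains $D_8$ and the torsion subgroup of $W(K)$ has
finite exponent $h$, with $h^5\le 2^{n-d}$.
\end{itemize}
\end{thm}

For example, fix a finitely generated field $K$. Then (ii) solves the
problem for all groups containing $D_8$, apart from those whose Sylow
$2$-subgroup lies in a finite list. Condition (iii) needs no bound on the
cohomological dimension of $K$. In (i) one cannot replace $r$ by $r+1$,
as the $(\bbZ/4)^r$-extension of $\bbC((t_1))\cdots((t_r))$ shows.

We work with algebras because the same problem for field extensions of a
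fixed $K$ contains the inverse Galois problem. The role of the $2$-rank
has a precedent in real geometry. Br\"ocker showed that the real orbit
space of a finite group is generically described by $d$ inequalities;
see~\cite[Proposition 5.6]{brocker} and~\cite{mrs}. This is the
counterpart of Theorem~\ref{thm2}(a) for signatures. Our proof does not
use it.

Our third result carries the vanishing phenomenon of~\cite{kr,mr} from
fields of level $1$ to all non-real fields. Recall that the level is the
least number of squares whose sum is $-1$.

\begin{thm}\label{thm3}
Let $K$ have finite level $s$ and let $L$ be a $G$-Galois $K$-algebra.
If $2^{n-d}>2s^5$, then $2\times q_{L/K}$ is hyperbolic, and so is
$q_{L/K}$ if $G$ contains $D_8$. If $2^{n-d}\le s$, then some $G$-Galois
algebra over a field of level $s$ has a non-hyperbolic trace form.
\end{thm}

In cohomological terms, Theorem~\ref{thm1} attaches to every $G$-Galois
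algebra a symbol in $H^{n+1}(K,\bbZ/2)$, and a symbol in $H^n(K,\bbZ/2)$
if $G$ contains $D_8$. These are cohomological invariants of $G$ in the
sense of~\cite{gms}. They determine $2\times q_{L/K}$ and $q_{L/K}$,
respectively.

Section~\ref{sect.prelim} collects background and reduces the proofs to
$2$-groups. Theorem~\ref{thm1} is proved in
Sections~\ref{sect.twisted}--\ref{sect.thm1}, and Theorems~\ref{thm2}
and~\ref{thm3} in Sections~\ref{sect.stable} and~\ref{sect.exact}.
Section~\ref{sect.appl} contains applications. In the final section we
settle the case of symmetric groups over all fields and say what remains
open.

\section{Pfister forms and extensions of odd degree}
\label{sect.prelim}

All forms are non-degenerate. A form \emph{contains} another if the
latter is isometric to an orthogonal summand of the former. The sign $=$
between forms denotes equality in the Witt ring, and $\tr_*$ denotes the
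transfer defined by the trace. We use the following standard facts, for
which~\cite{lam} is a general reference.

\smallskip
(F1) Every Scharlau transfer of a finite extension maps $I^j$ into $I^j$
\cite[Satz 3.3]{arason}.

\smallskip
(F2) An anisotropic form in $I^j$ of dimension $<2^j$ is zero. A form in
$I^j$ of dimension $2^j$ is similar to a Pfister form~\cite{ap}, and it
is a Pfister form if it represents $1$.

\smallskip
(F3) Let $\pi$ and $\rho$ be Pfister forms. If $\pi$ contains a form
similar to a subform of $\rho$ of dimension $>\frac12\dim\rho$, then
$\pi\cong\rho\otimes\beta$ for some Pfister form $\beta$. (For
anisotropic $\pi$ this follows from the Cassels--Pfister subform theorem
and~\cite[Theorem 2.7]{el}. For hyperbolic $\pi$ it is immediate.) In
particular, if $\pi\cong\rho\perp\rho'$ with $\dim\rho'=\dim\rho$, then
$\rho'\cong\qf{t}\otimes\rho$ for each non-zero value $t$ of $\rho'$.

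\smallskip
(F4) Extensions of odd degree preserve Witt indices. So if $\varphi$ and
$\psi$ are forms over $K$, and $\varphi$ contains $\psi$ over such an
extension, then it does so over $K$. The torsion of $W(K)$ is
$2$-primary.

\smallskip
(F5) If $c\ne0$ is a sum of two squares, then $\qf{c,c}\cong\qf{1,1}$.
Hence an even multiple of a form is unchanged when it is scaled by a
power of $2$.

\smallskip
(F6) A form with an isometry $i$ such that $i^2=-1$ is isometric to
$2\times\xi$ for some $\xi$. Indeed, $v$ and $iv$ are orthogonal and have
the same length.

\smallskip
The form $\psi_L$ in the next lemma goes back to Bayer-Fluckiger and
Serre \cite[\S6.1]{bs}.

\begin{lem}\label{lem.odd}
Let $L$ be a $G$-Galois $K$-algebra. There are a form $\psi_L$ of
dimension $2^n$ over $K$, an extension $K_1/K$ of odd degree, a subgroup
$S_0\subset S$ and an $S_0$-Galois field extension $L_0/K_1$ such that
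\[ q_{L/K}\cong m\times\psi_L \quad\text{and}\quad
   (\psi_L)_{K_1}\cong[S:S_0]\times q_{L_0/K_1}. \]
Moreover, a form over $K$ lies in $I^jK$ if its extension to $K_1$ lies
in $I^jK_1$.
\end{lem}

\begin{proof}
Let $L_0$ be a field factor of $L$. Its Galois group is a subgroup of
$G$, and we may assume that it has a Sylow $2$-subgroup $S_0\subset S$.
Put $K_1=L_0^{S_0}$ and $\varphi=[S:S_0]\times q_{L_0/K_1}$. The
$K_1$-algebra $L\otimes_KK_1$ is a product of $[G:S_0]$ copies of $L_0$,
so $(q_{L/K})_{K_1}\cong m\times\varphi$.

Since $K_1/K$ is simple of odd degree, there is a Scharlau transfer
$s_*\colon W(K_1)\to W(K)$ which is a left inverse of extension of
scalars. With (F1), this gives the last assertion. We also obtain
$q_{L/K}=m\times s_*\varphi$. As there is no odd torsion,
$(s_*\varphi)_{K_1}=\varphi$. By (F4) the class $s_*\varphi$ contains a
form $\psi_L$ of dimension $2^n$.
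\end{proof}

\section{Twisted trace forms}
\label{sect.twisted}

In this section and the next, $B$ is a $2$-group and $L/K$ is a
$B$-Galois field extension. Let $\chi\colon B\to\{\pm1\}$ be a
non-trivial character, and choose $\theta\in L^*$ with
$g\theta=\chi(g)\theta$ for all $g\in B$. We shall compare $q_{L/K}$ with
the \emph{twisted trace form}
\[ T(x)=T_\theta(x)=\tr_{L/K}(\theta x^2). \]
Put $K'=K(\theta)$. Then $q_{L/K}$ and $T$ are the transfers from $K'$ to
$K$ of $q_{L/K'}$ and $\qf\theta\otimes q_{L/K'}$. Therefore
\begin{equation}\label{e.step}
 q_{L/K}=\tr_*\big(\pf\theta\otimes q_{L/K'}\big)+T.
\end{equation}
By (F1), the first term lies one step deeper in the filtration by the
$I^j$ than $q_{L/K'}$ does. The second term satisfies
\begin{equation}\label{e.sign}
 T(gx)=\chi(g)\,T(x)\qquad(g\in B).
\end{equation}

\begin{lem}\label{lem.T}
(a) $2\times T$ is hyperbolic.

\smallskip
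(b) Let $V\subset L$ be a $B$-stable subspace on which $T$ is
non-degenerate. If some $u\in B$ with $\chi(u)=-1$ satisfies $u^2=1$ on
$V$, then $T|_V$ is hyperbolic.
\end{lem}

\begin{proof}
By~\eqref{e.sign} we have $T\cong-T$, which gives (a). In (b), $V$ is the
sum of the two eigenspaces of $u$, and $T$ vanishes on each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(a)]
For a field extension with group $B$ as above, \eqref{e.step} and
Lemma~\ref{lem.T}(a) give
\[ 2\times q_{L/K}=\tr_*\big(\pf\theta\otimes(2\times q_{L/K'})\big). \]
By induction, starting from $\qf{1,1}\in I$, we get
$2\times q_{L/K}\in I^{j+1}K$ when $|B|=2^j$. Since $q_{L/K}$ represents
$|B|$, the form $2\times q_{L/K}$ contains $\qf{1,1}$ by (F5).

Now let $G$ and $L$ be arbitrary. By Lemma~\ref{lem.odd} and (F4), the
form $2\times\psi_L$ lies in $I^{n+1}K$ and contains $\qf{1,1}$. Its
dimension is $2^{n+1}$. By (F2) and (F3) it is isometric to
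$\qf{1,1}\otimes\pf{a_1,\dots,a_n}$ for some $a_i\in K^*$.
\end{proof}

\begin{cor}\label{cor.slots}
Let $K=L_0\subset L_1\subset\dots\subset L_n=L$ be a tower of quadratic
field extensions with every $L_j$ Galois over $K$. Choose $x_j\in L_j$,
of trace zero over $L_{j-1}$, such that $t_j=\tr_{L/K}(x_j^2)\ne0$. Then
\[ 2\times q_{L/K}\cong
   \qf{1,1}\otimes\qf{1,t_1}\otimes\dots\otimes\qf{1,t_n}. \]
\end{cor}

\begin{proof}
By (F5), twice the restriction of $q_{L/K}$ to $L_j$ is the Pfister form
$2\times q_{L_j/K}$. The vector $x_j$ is orthogonal to $L_{j-1}$. Now
apply the last part of (F3) for $j=1,\dots,n$.
\end{proof}

\section{Idempotents in the group algebra of a $2$-group}
\label{sect.idem}

To remove the factor $2$ we decompose $T$. By a \emph{block} of $B$ we
mean a primitive central idempotent $f$ of $\bbQ B$. It lies in
$\bbZ[\frac12]B$, so it acts on $L$, and $\dim_KfL=\dim_\bbQ\bbQ Bf$ by
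the normal basis theorem. It is fixed by the map $g\mapsto g^{-1}$. We
write $\deg f$ for the common degree of the irreducible complex
characters belonging to $f$, and $Bf$ for the image of $B$ in the simple
algebra $\bbQ Bf$. The following lemma is a form of Roquette's induction
theorem~\cite{roquette}.

\begin{lem}\label{lem.roq}
Let $f$ be a block of $B$. Then one of the following holds.

\smallskip
(a) $Bf$ is cyclic, generalized quaternion, dihedral or semidihedral.

\smallskip
(b) There are an involution $u\in Bf$ and a subgroup $C\subset B$ of
index $2$ such that $C$ commutes with $u$ and $B\setminus C$
anticommutes with $u$. The elements $f_1=(f+u)/2$ and $f_2=(f-u)/2$ are
blocks of $C$ of degree $\frac12\deg f$.
\end{lem}

\begin{proof}
If (a) fails, then $Bf$ has a non-cyclic abelian normal subgroup
\cite[Theorem 5.4.10]{gor}, and hence a normal Klein four-group. The
center of $Bf$ lies in a field, so this four-group is $\{\pm f,\pm u\}$
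with $u$ not central. Let $C$ be the centralizer of $u$ in $B$.
Conjugation by any $g\notin C$ interchanges $f_1$ and $f_2$, so
$f_1gf_1=0$. Taking traces in the regular representation, we see that
$f_1\in\bbQ C$. Finally, $\bbQ Bf$ is the algebra of $2\times2$ matrices
over $f_1\bbQ Bf_1=\bbQ Cf_1$. Hence the latter is simple, of half the
degree.
\end{proof}

For $\lambda\in\Hom(B,\pm1)$, let $f^\lambda$ be the image of $f$ under
the automorphism $g\mapsto\lambda(g)g$ of $\bbQ B$. If $f^\lambda=f$,
then $\lambda$ factors through $Bf$. By~\eqref{e.sign}, the adjoint of
$g$ with respect to $T$ is $\chi(g)g^{-1}$, so the adjoint of $f$ is
$f^\chi$. If $f^\chi\ne f$, then $fL\oplus f^\chi L$ is a hyperbolic
orthogonal summand of $(L,T)$. Consequently
\begin{equation}\label{e.blocks}
 T=\sum_{f^\chi=f}T_f,\qquad\text{where } T_f=T|_{fL}.
\end{equation}

\begin{prop}\label{prop.blocks}
Let $f$ be a block with $f^\chi=f$. Then $T_f$ is hyperbolic unless $Bf$
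is cyclic or generalized quaternion.
\end{prop}

\begin{proof}
By Lemma~\ref{lem.T}(b) we may assume that $\chi$ is trivial on all
involutions of $Bf$. In particular $Bf$ is not dihedral.

Suppose that we are in case (b) of Lemma~\ref{lem.roq}. Then $u$ is
self-adjoint, so $f_1L$ and $f_2L$ are orthogonal. A group is not the
union of two proper subgroups, so there is $g\notin C$ with
$\chi(g)=-1$. This element maps $f_1L$ onto $f_2L$ and changes the sign
of $T$. Thus $T_f$ is hyperbolic.

It remains to treat the semidihedral case. Replacing $L$ by the fixed
field of the kernel of $B\to Bf$ only rescales $T_f$. So we may assume
that
\[ B=\qf{a,u\mid a^{2^{j-1}}=u^2=1,\ uau=a^{-1}z},
   \qquad z=a^{2^{j-2}},\quad j\ge4. \]
Then $\chi(u)=1$, $\chi(a)=-1$ and $f=(1-z)/2$. Choose $\eta\in L^*$
with $a\eta=\eta$ and $u\eta=-\eta$, and put $D=\theta^2$ and
$\delta=\eta^2$. The group $B/\qf{a^4}$ is dihedral of order $8$, and its
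cyclic subgroup of order $4$ fixes $\eta$. The classical criterion for
embedding a biquadratic extension in a dihedral one gives
\begin{equation}\label{e.rel1}
 \pf{D,D\delta}=0.
\end{equation}

We regard $\theta$ and $\eta$ as self-adjoint operators on $V=fL$, acting
by multiplication. Put $w=a^2$ and $i=a^{2^{j-3}}\in\qf w$. On $V$ the
isometry $i$ has square $-1$ and anticommutes with $u$. So it
interchanges the eigenspaces $V_+$ and $V_-$ of $u$, which are
orthogonal. Hence
\[ T_f\cong2\times T|_{V_+}. \]

Let $R\subset\End_K(V)$ be the span of the operators $w^k+w^{-k}$. It is
an \'etale algebra of self-adjoint operators which commute with $B$,
$\theta$ and $\eta$. The element $\varpi=(1-w)(1-w^{-1})$ is a unit of
$R$, because a power of $w$ equals $-1$. We have $\varpi=x^2+y^2$, where
\[ x=1-\tfrac12(w+w^{-1}),\qquad y=\tfrac12\big(iw+(iw)^{-1}\big) \]
lie in $R$. So, over $R$,
\begin{equation}\label{e.rel2}
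 \pf{-1,\varpi}=0.
\end{equation}
There is a unique quadratic form $\varphi$ on the $R$-module $V_+$ with
$\tr_*\varphi=T|_{V_+}$. An $R$-linear operator has the same adjoint for
$\varphi$ as for $T$. It suffices to show that $2\times\varphi=0$ over
each field factor of $R$.

The operator $a-a^{-1}$ is self-adjoint and has square $-\varpi$. It
commutes with $u$, $i$ and $\eta$, and it anticommutes with $\theta$.
It follows that
\[ \alpha=\theta(a-a^{-1})\quad\text{and}\quad\beta=\theta\eta i \]
are skew-adjoint, preserve $V_+$, and satisfy
\[ \alpha^2=D\varpi,\qquad\beta^2=-D\delta,\qquad
   \alpha\beta=-\beta\alpha. \]
If $v$ is anisotropic, then $v,\alpha v,\beta v,\alpha\beta v$ are
pairwise orthogonal. They span a form similar to
$\rho=\pf{D\varpi,-D\delta}$, whose orthogonal complement is stable under
$\alpha$ and $\beta$. Thus $\varphi\cong\rho\otimes\xi$ for some $\xi$.
By~\eqref{e.rel1} and~\eqref{e.rel2},
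\begin{align*}
 \pf{-1}\otimes\rho&\cong\pf{-1,D,-D\delta}\cong\pf{-1,D,-1},\\
 \pf{D}\otimes\rho&\cong\pf{D,D\varpi,-1}\cong\pf{D,D,-1}
   \cong\pf{-1,D,-1}.
\end{align*}
Hence $2\times\varphi\cong\pf D\otimes\varphi$. Multiplication by
$\theta$ is a similitude of $\varphi$ with multiplier $D$, so this form
is hyperbolic.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm1}}
\label{sect.thm1}

We shall prove that $\psi_L$ is a Pfister form when $G$ contains $D_8$,
and that $\psi_L\in I^rK$ in general. By Lemma~\ref{lem.odd}, (F2) and
(F4), both statements can be checked over $K_1$. If $S_0\ne S$, then
$(\psi_L)_{K_1}$ is an $n$-fold Pfister form by part (a), and we are
done. So we may assume that $G=S$ and that $L$ is a field.

\begin{proof}[Proof of part (b)]
We show by induction on $n$ that $q_{L/K}\in I^nK$. Each step of the
chain $1\subset\bbZ/2\subset(\bbZ/2)^2\subset D_8$ adjoins an involution.
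So the case $S=D_8$ follows from~\eqref{e.step} and
Lemma~\ref{lem.T}(b).

If $n>3$, choose a non-trivial $\chi$ whose kernel contains a copy of
$D_8$. By induction $q_{L/K'}\in I^{n-1}K'$, and so $T\in I^{n-1}K$ by
(F1). Let $z$ be the central involution of this $D_8$ and let $Z$ be its
normal closure in $S$. Since $z$ is a commutator of two involutions, $Z$
dies in every cyclic or generalized quaternion quotient of $S$.
By~\eqref{e.blocks} and Proposition~\ref{prop.blocks}, $T$ is Witt
equivalent to its restriction to $L^Z$. This restriction has dimension
$\le2^{n-1}$, and it is isotropic because $T(1)=\tr_{L/K}(\theta)=0$. By
(F2), $T=0$. Now~\eqref{e.step} gives $q_{L/K}\in I^nK$.

Thus $q_{L/K}\cong\qf{2^n}\otimes\pi$ for a Pfister form $\pi$. Let
$g\in S$ have order $4$. Applying (F6) to the $(-1)$-eigenspace of $g^2$,
we see that $\pi$ contains some $\qf{c,c}$. By (F3), $\pi$ is divisible
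by $\qf{1,1}$. By (F5) the factor $\qf{2^n}$ can be dropped.
\end{proof}

\begin{proof}[Proof of part (c)]
By (F1) we may replace $S$ by a subgroup of Frattini rank $r$. Then
$X=\Hom(S,\pm1)$ has order $2^r$. For $\lambda\in X$ choose
$\theta_\lambda\in L^*$ on which $S$ acts through $\lambda$. If
$\lambda_1,\dots,\lambda_r$ is a basis of $X$, the transfer of
$\pf{\theta_{\lambda_1},\dots,\theta_{\lambda_r}}$ from $L$ to $K$ lies
in $I^rK$. It is the sum of $q_{L/K}$ and $2^r-1$ twisted trace forms.
So it suffices to show that every twisted trace form $T$ lies in $I^rK$.

The group $X$ permutes the blocks occurring in~\eqref{e.blocks}.
Multiplication by $\theta_\lambda$ maps $fL$ onto $f^\lambda L$, so
$T_{f^\lambda}\cong\qf{\theta_\lambda^2}\otimes T_f$. Suppose that the
stabilizer of $f$ has order $2^k$. Summing over a complement of the
stabilizer, we find that the orbit of $f$ contributes the product of
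$T_f$ and an $(r-k)$-fold Pfister form. It remains to show that
$T_f\in I^kK$. By Proposition~\ref{prop.blocks} there are two cases.

If $Sf$ is cyclic, then $k=1$. The cyclotomic field $\bbQ Sf$ has a
non-trivial automorphism induced by $\chi$, so $\dim T_f$ is even.

If $Sf$ is generalized quaternion, then $k\le2$ and $\dim T_f$ is
divisible by $4$. The kernel of $\chi$ in $Sf$ contains an element with
square $-f$. By (F6), $T_f\cong2\times\xi$ with $\dim\xi$ even, so
$T_f\in I^2K$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}(a)}
\label{sect.stable}

In view of (F3), our task is to find a long sum of squares inside a
multiple of the trace form. We argue by induction over the maximal
subgroups of $S$. The next lemma supplies one extra square at each step,
and (F3) then doubles the number of squares.

\begin{lem}\label{lem.extra}
Let $L/K$ be a Galois field extension whose group $S$ is a $2$-group that
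is not elementary abelian. Let $\Delta\subset K^*/K^{*2}$ consist of the
classes that become squares in $L$. Then the orthogonal sum of the forms
$\qf{b,b}$, for $1\ne b\in\Delta$, represents $1$.
\end{lem}

\begin{proof}
Dividing $S$ by a normal subgroup of index $2$ in the Frattini subgroup
$\Fr(S)$ does not change $\Delta$. So we may assume that
$\Fr(S)=\{1,z\}$, and then $z=g^2$ for some $g\in S$. Write
$q_{L/K}\cong q_+\perp q_-$ according to the eigenspaces of $z$. We have
$q_+\cong\qf{|S|}\otimes\Pi$, where $\Pi$ is the Pfister form
$\perp_{b\in\Delta}\qf b$. By Theorem~\ref{thm1}(a) and (F5),
\[ 2\times q_{L/K}\cong(2\times\Pi)\perp(2\times q_-) \]
is a Pfister form. By (F3), $2\times\Pi$ is similar to $2\times q_-$. The
latter contains some $4\times\qf c$, by (F6) applied to $g$. By (F3)
again, $2\times\Pi$ contains $4\times\qf1$. Now cancel $\qf{1,1}$.
\end{proof}

Put $e_n=1+n(n-1)/2$, so that $N=2^{e_n}$.

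\begin{prop}\label{prop.stable}
Let $L/K$ be a Galois field extension whose group $S$ has order $2^n$ and
$2$-rank $d$. For every $e\ge e_n$, the form $2^e\times q_{L/K}$ contains
$2^{e+n-d}\times\qf1$.
\end{prop}

\begin{proof}
If the conclusion holds for one value of $e$, it holds for all larger
values. If $S$ is elementary abelian, then $n=d$ and it holds for $e=1$.
Assume now that $S$ is not elementary abelian, and argue by induction on
$n$. With $\Delta$ as in Lemma~\ref{lem.extra}, write $|\Delta|=2^k$.
Then $k\le n-1$ and $d\le n-1$. Put
\[ e=e_{n-1},\qquad\ell=2^{e+n-1-d},\qquad\pi=2^e\times q_{L/K}. \]
Here $\ell$ is even, and $\pi$ is a Pfister form by
Theorem~\ref{thm1}(a).

Let $1\ne b\in\Delta$. The group of $L/K(\sqrt b)$ has order $2^{n-1}$
and $2$-rank $\le d$. By induction, $2^e\times q_{L/K(\sqrt b)}$ contains
$\ell\times\qf1$. Transferring to $K$, we see that $\pi$ contains
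$\ell\times\qf{2,2b}\cong\ell\times\qf{1,b}$. By Witt cancellation,
\[ \pi\cong(\ell\times\qf1)\perp\tau, \]
where the single form $\tau$ contains $\qf{b,b}$ for every
$1\neq b\in\Delta$. Hence $2^k\times\tau$ contains the sum of all these
binary forms, and it represents $1$ by Lemma~\ref{lem.extra}.

Thus the Pfister form $2^k\times\pi$ contains $(2^k\ell+1)\times\qf1$. By
(F3) it contains $2^{k+1}\ell\times\qf1$. This is the desired conclusion
for the exponent $e+k$, and $e+k\le e_n$.
\end{proof}

Now let $L$ be any $G$-Galois algebra. Apply
Proposition~\ref{prop.stable} to the extension $L_0/K_1$ of
Lemma~\ref{lem.odd}, whose group has $2$-rank $\le d$. By (F4), the
Pfister form $N\times\psi_L$ contains $2^{n-d}N\times\qf1$. By (F3),
\[ N\times\psi_L\cong2^{n-d}N\times\pf{b_1,\dots,b_d} \]
for some $b_i\in K^*$. Multiplying by $m$ and using (F5), we obtain
Theorem~\ref{thm2}(a). \qed

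\section{Conclusion of the proofs of Theorems~\ref{thm2} and~\ref{thm3}}
\label{sect.exact}

Proposition~\ref{prop.stable} finds the expected number of squares in a
multiple of the trace form. We also need to find squares in the trace
form itself, though fewer will do.

\begin{prop}\label{prop.squares}
Let $L/K$ be a Galois field extension whose group $S$ has order $2^n$ and
$2$-rank $d$. Then $q_{L/K}$ contains $\mu\times\qf c$, for some
$c\in K^*$ and some power $\mu$ of $2$ with $2\mu^5\ge2^{n-d}$.
\end{prop}

\begin{proof}
Let $b$ be the largest degree of an irreducible complex character of $S$.
By a theorem of Isaacs and Passman, $S$ has an abelian subgroup $A$ of
index $\le b^4$; see~\cite[Theorem 12.26]{isaacs}. Let $A^2$ be its
subgroup of squares. The $2$-torsion subgroup $A[2]$ has index $|A^2|$ in
$A$, so $2^{n-d}\le b^4|A^2|$. It is therefore enough to show that we can
take $\mu=b$, and that we can take $\mu=|A^2|/2$ if $A^2\neq1$. The
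larger of these values satisfies the required inequality.

\smallskip
\emph{Step 1: the value $\mu=b$.}
We claim that, for every block $f$ of a subgroup $B\subset S$, the
restriction of $q_{L/K}$ to $fL$ contains some $(\deg f)\times\qf c$. In
case (a) of Lemma~\ref{lem.roq}, either $\deg f=1$, or $\deg f=2$ and
(F6) applies. In case (b), $fL$ is the orthogonal sum of $f_1L$ and
$f_2L$, and these spaces are isometric. The claim follows by induction
on $|B|$.

\smallskip
\emph{Step 2: abelian extensions.}
Let $E/F$ be a field extension whose group $P$ is an abelian $2$-group.
We claim that
\begin{equation}\label{e.abelian}
 2\times q_{M/F}\cong2[M:F]\times\qf1
 \qquad\text{whenever } F\subset M\subset E^{P[2]}.
\end{equation}
If $M\ne F$, choose $F\subset M_0\subset M$ with $[M:M_0]=2$. The
character of $\operatorname{Gal}(E/M_0)$ defining $M$ kills the
$2$-torsion, so it is the square of a character. Thus $M/M_0$ embeds in a
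cyclic quartic extension, and $M=M_0(\sqrt\gamma)$ with $\gamma$ a sum of
two squares. By (F5), $2\times q_{M/M_0}\cong4\times\qf1$. Hence
$2\times q_{M/F}\cong4\times q_{M_0/F}$, and~\eqref{e.abelian} follows by
induction. Taking $M=E^{P[2]}$ and using (F5), we conclude that
$2\times q_{E/F}$ contains $2|P^2|\times\qf1$.

\smallskip
\emph{Step 3: cyclic extensions.}
Suppose that $P$ is cyclic of order $2^k\ge4$. We claim that $q_{E/F}$
contains some $\nu\times\qf c$ with $\nu$ even and $\nu\ge2^{k-2}$. For
$k=2$ use (F6). For $k\ge3$, take subfields $M_0\subset M\subset E$ with
$[E:M]=2$ and $[M:M_0]=4$. Let $D$ be the discriminant of $M/M_0$.

A cyclic subgroup of order $4$ in $\mathfrak S_4$ has cyclic preimage in
the double cover $\widetilde{\mathfrak S}_4$. Since $M/M_0$ embeds in a
cyclic extension of degree $8$, Serre's
formula~\cite[Th\'eor\`eme 1]{serre} gives $w_2(q_{M/M_0})=(2)(D)$. The
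form $q_{M/M_0}$ represents $1$, and a ternary form is determined by its
discriminant and $w_2$. So $q_{M/M_0}\cong\qf{1,1,2,2D}$, and
$q_{E/M_0}$ contains $\qf{2,2}\cong\qf{1,1}$. By transfer, $q_{E/F}$
contains $2\times q_{M_0/F}$, which is $2^{k-2}\times\qf1$
by~\eqref{e.abelian}.

\smallskip
\emph{Step 4: the value $\mu=|A^2|/2$.}
Write $A=P\times Q$ with $P$ cyclic of order $2^k\ge4$, and put $F=L^A$.
Then $q_{L/F}$ is the tensor product of the trace forms of a
$P$-extension and a $Q$-extension of $F$. By Steps 2 and 3 it contains
$\nu|Q^2|\times\qf c$ for some $c\in F^*$, and $\nu|Q^2|\ge|A^2|/2$. Now
transfer to $K$.
\end{proof}

Let $L$ be any $G$-Galois algebra. Apply
Proposition~\ref{prop.squares} to $L_0/K_1$ and multiply by $[S:S_0]$.
This shows that
\begin{equation}\label{e.mu}
 (\psi_L)_{K_1}\text{ contains some }\mu\times\qf c,
 \text{ with $\mu$ a power of $2$ and }2\mu^5\ge2^{n-d}.
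\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}(b)]
Every standard form is a trace form. Conversely, given $L$, take $q_0$ as
in part (a). The class $x=q_{L/K}-q_0$ is torsion. Since the two forms
have the same dimension, it suffices to show that $x=0$.

We have $q_0\in I^nK\subset I^rK$. So $x\in I^rK$ by
Theorem~\ref{thm1}(c), and $x\in I^nK$ by Theorem~\ref{thm1}(b) if $G$
contains $D_8$. This settles (i) and (ii).

In case (iii), $h$ and $\mu$ are powers of $2$ with
$h^5\le2^{n-d}\le2\mu^5$. So $h$ divides both $\mu$ and $2^{n-d}$.
By~\eqref{e.mu}, (F3) and (F4), the Pfister form $\psi_L$ is divisible by
$h\times\qf1$. The same is true of $q_0$. Thus $x=hy$ for some
$y\in W(K)$. Since $x$ is torsion, so is $y$, and therefore $hy=0$.
\end{proof}

\begin{remark}
If the assumption that $G$ contains $D_8$ is omitted from (ii) or (iii),
the same argument applied to $2\times\psi_L$ gives
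$2\times q_{L/K}\cong2\times q_0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm3}]
If $2^{n-d}>2s^5$, then $\mu>s$ in~\eqref{e.mu}. So $\psi_L$ is
isotropic, by (F4). An isotropic Pfister form is hyperbolic, and the
first assertion follows from Theorem~\ref{thm1}.

If $2^{n-d}\le s$, let $b_1,\dots,b_d$ be independent variables. The
field $K(b_1,\dots,b_d)$ has level $s$, and
$2^{n-d}\times\pf{b_1,\dots,b_d}$ is anisotropic over it. As there is no
odd torsion, the standard form~\eqref{e.standard} is not hyperbolic.
\end{proof}

\section{Applications}
\label{sect.appl}

\subsection*{Fields of finite virtual cohomological dimension}

The next result extends the vanishing theorem of~\cite{mr} for fields of
small cohomological dimension to fields without $\sqrt{-1}$. For global
fields, where $c=2$, compare \cite[Theorem I.9.1]{cp} and~\cite{ccmt}.

\begin{prop}
Suppose that $c=\cd_2K(\sqrt{-1})$ is finite. Assume either that $r>c$,
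or that $G$ contains $D_8$ and $n>c$.

\smallskip
(a) A form over $K$ is the trace form of a $G$-Galois algebra if and only
if it is standard.

\smallskip
(b) Two $G$-Galois algebras have isometric trace forms if and only if
they split over the same real closures of $K$.

\smallskip
(c) If $K$ is not real, the trace form of every $G$-Galois $K$-algebra is
hyperbolic.
\end{prop}

\begin{proof}
We have $I^{c+1}K(\sqrt{-1})=0$ by~\cite{ovv} and (F2). This implies that
$I^{c+1}K$ is torsion-free; see~\cite[\S35]{ekm}. So (a) follows from
Theorem~\ref{thm2}(b). By Theorem~\ref{thm1}, the trace forms lie in
$I^{c+1}K$. By Pfister's local-global principle, elements of this ideal
are determined by their signatures. The signature of $q_{L/K}$ at an
ordering is $|G|$ if $L$ splits over the real closure, and $0$ otherwise.
This gives (b) and (c).
\end{proof}

The hypothesis on $K$ holds for all finitely generated fields, and for
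all function fields over $\bbR$ or over a $p$-adic field.

\subsection*{Simple groups}

\begin{prop}
Let $G$ be a non-abelian finite simple group, other than
$\mathrm{Sz}(2^k)$ or $\mathrm{PSU}_3(2^k)$. Then the trace form of every
$G$-Galois algebra is an odd multiple of a scaled $n$-fold Pfister form.
\end{prop}

\begin{proof}
By Theorem~\ref{thm1}(b) we may assume that $G$ does not contain $D_8$.
Then the involutions of $S$ commute, and they generate a strongly closed
abelian subgroup. Goldschmidt~\cite{gold} listed the simple groups with
such a subgroup. Apart from the two excluded families, their Sylow
$2$-subgroups are elementary abelian. Thus $r=n$, so $\psi_L\in I^nK$ by
Section~\ref{sect.thm1}, and (F2) applies.
\end{proof}

\section{When is every trace form standard?}

For some groups the conclusion of Theorem~\ref{thm2}(b) needs no
condition on the field.

\begin{prop}
Let $G$ be the symmetric group $\mathfrak S_k$, with $k\ge4$, so that
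$d=\lfloor k/2\rfloor$. Over any field $K$ of characteristic $\ne2$, the
trace forms of $G$-Galois algebras are exactly the forms
$(k!/2^d)\times\pf{b_1,\dots,b_d}$.
\end{prop}

\begin{proof}
Since $n>d$, these are the standard forms. The group $G$ contains $D_8$,
so $\psi_L$ is a Pfister form. We must show that it is divisible by
$\rho=2^{n-d}\times\qf1$. Let $F$ be the function field of $\rho$ if
$\rho$ is anisotropic, and let $F=K$ otherwise. Over extensions of $F$
all standard forms are hyperbolic. So the trace form, viewed as a Witt
invariant of $\mathfrak S_k$ over $F$, vanishes on the algebras induced
from the subgroup generated by $d$ disjoint transpositions. Serre's
splitting principle~\cite[\S29]{gms} says that such an invariant is zero.
Hence $\psi_L$ is hyperbolic over $F$. Either $\psi_L$ is already
hyperbolic, or it contains $\rho$ by the Cassels--Pfister theorem. In
both cases $\psi_L\cong\rho\otimes\pf{b_1,\dots,b_d}$ for some $b_i$.
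\end{proof}

Our results leave two questions open. First, we do not know whether
every trace form is standard, over every field, as soon as $G$ contains
$D_8$. By the argument just given, this amounts to replacing $2s^5$ by
$s$ in Theorem~\ref{thm3} for these groups. Secondly, when $G$ does not
contain $D_8$, Theorem~\ref{thm1}(a) describes $q_{L/K}$ only up to a
Witt class of order $\le2$. If $\sqrt{-1}\in K$, that class is accounted
for by Theorem~\ref{thm.mr}. We have not determined it in general.

\end{document}
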